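\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\Nm}{{\rm N}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic isogenies counted by conductor]{Elliptic curves with a Galois-stable cyclic subgroup, counted by conductor}
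\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. Let $N_m(X)$ count the elliptic curves over $K$ with $j\ne0,1728$ that have a Galois-stable cyclic subgroup of order $m$ and conductor of norm at most $X$. From Vojta's truncated height inequality, a proof of which has recently been announced, we deduce an asymptotic formula for $N_m(X)$ for every $K$ and every $m$. If any such curve exists, then $N_m(X)$ is asymptotic to a positive constant times $X^{5/6}$ for $m=1$, $X^{3/4}$ for $m=2$, $X^{2/3}$ for $m=3,4$, $X^{1/2}\log X$ for $m=5,6,8,9$, and $X^{1/2}$ for all other $m$. The same is done for every level structure containing $-I$, where the answer is governed by the mean width of the cusps, and for every one-parameter family closed under quadratic twisting. Lastly, we deduce that the elliptic curves over $K$, ordered by conductor, have bounded average rank.
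\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $N(E)$ be the norm of its conductor. A cyclic subgroup of $E$ of order $m$ is Galois-stable precisely when it is the kernel of a $K$-rational isogeny. How many curves have such a subgroup?

For $K=\Q$ and the naive height, this has been answered one $m$ at a time. The case $m=3$ is in \cite{PPV}, and $m=4$ is in \cite{CKV} and in the article of Pomerance and Schaefer \cite{PS} from which we start. The other cases are in \cite{BoS,MV,Mo,AHPP}, and \cite{DH} has a table of the results. The naive height is used because it leads to lattice points in a bounded region. The invariant that enters the $L$-function, and by which curves are traditionally tabulated, is the conductor. In this article we answer the question for the conductor, for all $m$ and all $K$ at once.

Let $N_m(X)$ be the number of $K$-isomorphism classes of curves $E$ with $N(E)\le X$, with $j(E)\ne 0,1728$, and with a Galois-stable cyclic subgroup of order $m$. We show that, unless there is no such curve at all,
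\begin{equation}\label{eq:main}
N_m(X)\sim c_{K,m}\cdot
\begin{cases}
X^{5/6},& m=1,\\
X^{3/4},& m=2,\\
X^{2/3},& m=3,4,\\
X^{1/2}\log X,& m=5,6,8,9,\\
X^{1/2},& m=7\hbox{ or }m\ge10,
\end{cases}
\end{equation}
as $X\to\infty$, with $c_{K,m}>0$. The omitted curves with $j=0,1728$ number $O(X^{1/2+\epsilon})$.

One rule lies behind the five lines of \eqref{eq:main}. Let $G\subset{\rm GL}_2(\Z/n\Z)$ contain $-I$, and let $w$ be the mean width of the cusps of the modular curve $X_G$. We prove that the number of curves whose mod $n$ Galois image is conjugate into $G$ is zero or is asymptotic to a positive constant times
\[
X^{1-w/6}\ \hbox{ if }w<3,\qquad X^{1/2}\log X\ \hbox{ if }w=3,\qquad X^{1/2}\ \hbox{ if }w>3 .
\]
This in turn is a case of Theorem~\ref{thm:family}, which treats an arbitrary curve mapping to the $j$-line.

These results depend on Vojta's truncated height inequality \cite[Conjecture 2.3]{Vo}, which we state as Theorem~\ref{thm:vojta}. OpenAI announced a proof in December 2026 \cite{O1}, and that proof is still being examined. {\it A reader who regards the inequality as a conjecture should regard our asymptotic formulas and their corollaries as conditional on it.} It enters only through Proposition~\ref{prop:radical}. The lower bounds of the stated orders of magnitude do not use it.

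In Section~\ref{sec:char} we describe the conductor in a one-parameter family, and we parametrize the families that are large enough to compete with the twists of a single curve. In Section~\ref{sec:radical} we bound the number of points of $\PP^1(K)$ at which a binary form has small radical. That bound loses a small power of the height, and so it cannot give an asymptotic formula or detect the logarithm in \eqref{eq:main}. We remove the loss in Section~\ref{sec:tail}, with an elementary spacing argument that is uniform over infinitely many covers of the parameter line. What remains is a count of lattice points in bounded regions. We carry it out in Section~\ref{sec:count}, which ends with the main theorems.

Section~\ref{sec:rank} has two applications to curves ordered by conductor. Over any $K$, every moment of the rank is bounded. Over $\Q$, for $m=7$ and $m\ge10$, half of the curves counted by $N_m(X)$ have rank $0$ and half have rank $1$.

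The closest earlier work is over $\Q$. Watkins \cite{Wa} predicted \eqref{eq:main} for $m=1$, and Shankar, Shankar and Wang \cite{SSW} proved asymptotic formulas for large subfamilies. Jeong, Oh and Park \cite{JOP} then deduced Watkins's prediction from Vojta's inequality; see \cite{CK} for the ordering by discriminant. The idea of applying the inequality to a blow-up of the diagonal of $(\PP^1)^n$ is from \cite{JOP}, and Section~\ref{sec:radical} adapts it to an arbitrary divisor over a number field. Using the estimate of \cite{JOP}, Barquero-Sanchez \cite{Ba} counted the curves over $\Q$ with each torsion group, which includes the case $m=2$. Both \cite{JOP} and \cite{Ba} obtain power-saving error terms, which we do not. To our knowledge \eqref{eq:main} is new for $m\ge3$ over $\Q$ (apart from what counts of twists give when $X_0(m)(\Q)$ is finite), and is new over other fields already for $m=1$. We do not treat groups $G$ that omit $-I$.

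\section{Notation}\label{sec:notation}

The field $K$ is fixed. Its absolute values $|\cdot|_v$ are normalized so that the product formula holds without exponents, and each is extended to $\overline K_v$. We write $\Nm$ for the norm of an ideal and $\omega$ for its number of prime factors. For $y=(y_0:y_1)\in\PP^1(F)$, with $F/K$ finite, the height $H(y)$ is given by
\[
H(y)^{[F:K]}=\prod_v\prod_\sigma\max_i|\sigma y_i|_v ,
\]
where $\sigma$ runs over the $K$-embeddings $F\to\overline K_v$. For $y,y'\in\PP^1(\overline K_v)$ and a binary form $g$, put
\[
\delta_v(y,y')=\frac{|y_0y_1'-y_1y_0'|_v}{\max_i|y_i|_v\,\max_i|y_i'|_v},\qquad
\|g(y)\|_v=\frac{|g(y_0,y_1)|_v}{\max_i|y_i|_v^{\deg g}} .
\]

Let $S$ be a finite set of places, containing the infinite places and those above $6$, such that $\calO_S$ is a principal ideal domain. We take $S$ so large that the finitely many maps and forms fixed in an argument have good reduction outside $S$. German letters denote ideals prime to $S$, unless we say otherwise. If $t\in\PP^1(K)$ and $g(t)\neq0$, let $(g(t))=\prod_{\fp\notin S}\fp^{k_\fp}$, where $\|g(t)\|_\fp=\Nm\fp^{-k_\fp}$. By the product formula,
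\begin{equation}\label{eq:norm}
\Nm(g(t))=H(t)^{\deg g}\prod_{v\in S}\|g(t)\|_v\ll H(t)^{\deg g}.
\end{equation}
For a finite set $\Sigma\supset S$ we write $K_\Sigma=\prod_{v\in\Sigma}K_v$ and $|x|_\Sigma=\prod_{v\in\Sigma}|x|_v$. For $x\in\calO_\Sigma$, the latter is the norm of $x\calO_\Sigma$.

We use four standard facts.
\begin{itemize}
\item[(a)] If $\beta_v>0$, with $\beta_v=1$ for almost all $v$, then $O(\prod_v\beta_v)$ elements $x\in K^\times$ satisfy $|x|_v\le\beta_v$ for all $v$.
\item[(b)] If $g$ is a squarefree binary form, every $y\in\PP^1(\overline K_v)$ satisfies $\delta_v(y,\zeta)\le A_v\|g(y)\|_v$ for some root $\zeta$ of $g$. Here $A_v=1$ for $v\notin S$.
\item[(c)] There are $O(q^{\omega(\fr)})$ classes in $K^\times/K^{\times q}$ whose valuation is divisible by $q$ at every $\fp\notin S$ not dividing $\fr$.
\item[(d)] If $y\ne y'$ lie in $\PP^1(F)$, then $\prod_v\prod_\sigma\delta_v(\sigma y,\sigma y')=(H(y)H(y'))^{-[F:K]}$.
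\end{itemize}

Implied constants, and constants called $A$, may depend on $K$, on the family, on $S$ and on $\epsilon$. Finally, for $X\ge2$ let
\[
F_\alpha(X)=\begin{cases}X^\alpha,&\alpha>1/2,\\ X^{1/2}\log X,&\alpha=1/2,\\ X^{1/2},&\alpha<1/2.\end{cases}
\]

\section{Characterizing the conductor in a one-parameter family}\label{sec:char}

For $j\in K\setminus\{0,1728\}$, let $\fn=\fn(j)$ be the product of the primes $\fp\notin S$ with $\ord_\fp j<0$. Let $\fr=\fr(j)$ be the product of the other primes $\fp\notin S$ for which $3\nmid\ord_\fp j$ or $2\nmid\ord_\fp(j-1728)$.

\begin{lemma}\label{lem:cond}
If $j(E)=j$, then the part of the conductor of $E$ prime to $S$ is $\fn\fm\fr^2\fd^2$, where $\fm=\fm(E)$ divides $\fn$, and $\fd=\fd(E)$ is squarefree and prime to $\fn\fr$. There are $O(2^{\omega(\fr)})$ curves with given $j$, $\fm$ and $\fd$.
\end{lemma}

\begin{proof}
The curves with invariant $j$ are the quadratic twists $E^d$ of any one of them. Let $\fp\notin S$. If $\fp\mid\fn$, the conductor exponent of $E^d$ is $1$ for one parity of $\ord_\fp d$ and $2$ for the other. Suppose that $\ord_\fp j\ge0$. Then the exponent is $0$ if $12\mid\ord_\fp\Delta$ and is $2$ otherwise, and twisting adds $6\ord_\fp d$ to $\ord_\fp\Delta$. As $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$, we have $6\mid\ord_\fp\Delta$ if and only if $\fp\nmid\fr$. So the exponent is always $2$ when $\fp\mid\fr$, and otherwise it is $0$ or $2$ according to the parity of $\ord_\fp d$. Thus $\fm$ and $\fd$ determine that parity for all $\fp\nmid\fr$, and (c) applies.
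\end{proof}

Let $C$ be a smooth, projective, geometrically irreducible curve over $K$ of genus $g_C$, and let $J\colon C\to\PP^1$ have degree $\mu\ge1$. Put $C^\circ=C\setminus J^{-1}\{0,1728,\infty\}$. We call the poles of $J$ the {\it cusps}. An {\it elliptic point of order} $3$ is a zero of $J$ of multiplicity prime to $3$, and an {\it elliptic point of order} $2$ is a zero of $J-1728$ of odd multiplicity. Let $e_\infty,e_3,e_2$ be the numbers of geometric points of these three kinds, and define
\[
\kappa=2-2g_C-\frac{e_2}2-\frac{2e_3}3,\qquad \alpha=\frac\kappa{e_\infty}.
\]
We call $\alpha$ the {\it exponent} of $C$.

\begin{lemma}\label{lem:alpha}
We have $\alpha\le1-\mu/(6e_\infty)$, with equality if $C$ is a modular curve and $J$ is the $j$-invariant. If $\alpha\ge1/2$, then $g_C=0$ and one of the following holds:
\begin{itemize}
\item[(I)] $e_2\le1$ and $e_3\le1$;
\item[(II)] $(e_2,e_3)$ is $(2,0)$, $(3,0)$ or $(0,2)$.
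\end{itemize}
\end{lemma}

\begin{proof}
The sum of the ramification indices minus one is $\mu-e_\infty$ over $\infty$. It is at least $2(\mu-e_3)/3$ over $0$ and at least $(\mu-e_2)/2$ over $1728$. The Riemann--Hurwitz formula now gives $e_\infty-\kappa\ge\mu/6$. For a modular curve these bounds are equalities and there is no other ramification. The condition $\alpha\ge1/2$ reads $12g_C+3e_\infty+3e_2+4e_3\le12$, and $e_\infty\ge1$.
\end{proof}

We write $\fn(t)$ and $\fr(t)$ for $\fn(J(t))$ and $\fr(J(t))$. When $C=\PP^1$, let $f,g_2,g_3$ be squarefree binary forms over $K$ that cut out the cusps and the elliptic points of orders $2$ and $3$. Then $\fn(t)=\rad(f(t))$. Also, $\fr(t)$ is the product of the primes whose exponent in $(g_q(t))$ is not divisible by $q$, for $q=2$ or $3$.

\begin{lemma}\label{lem:param}
Let $C=\PP^1$ and $\alpha\ge1/2$. There are coprime positive integers $b_0,b_1$ and a partition of $C^\circ(K)$ into classes such that the points with a given value of $\fr(t)$ lie in finitely many classes. Each class has a $K$-morphism $\varphi\colon{\bf A}^2\setminus\{0\}\to C$, invariant under the action $\lambda\cdot x=(\lambda^{b_0}x_0,\lambda^{b_1}x_1)$, with these properties.
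\begin{itemize}
\item[(i)] The class is $C^\circ(K)\cap\varphi(K^2\setminus\{0\})$, and the same finite number of $K^\times$-orbits lies over each of its points.
\item[(ii)] An elliptic point of order $q$ pulls back to $q$ times a reduced divisor. The form $f_\varphi=f\circ\varphi$ is squarefree of weighted degree $(b_0+b_1)/\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (I) the elliptic points are rational. Choose the coordinate $t=t_0/t_1$ so that they lie among $0,\infty$, and so that neither $0$ nor $\infty$ is a cusp. Let $q_0,q_1$ be the orders of $0,\infty$, where a point that is not elliptic has order $1$. Then $q_0,q_1$ are coprime and $\kappa=1/q_0+1/q_1$. We take a single class, with $(b_0,b_1)=(q_1,q_0)$ and $\varphi(x)=(x_0^{q_0}:x_1^{q_1})$. There is one orbit over each point of $C^\circ(K)$, and $\deg f_\varphi=e_\infty q_0q_1$.

In case (II) there are $e=2$ or $3$ elliptic points, all of one order $q$. We may assume that $\infty$ is not among them. Let $L=K[\theta]$ be the \'etale algebra defined by $g_q(\theta,1)=0$, and put $\ell(t)=t_0-\theta t_1$. The classes are the fibres of the map $t\mapsto\ell(t)\in L^\times/K^\times L^{\times q}$. If $t_0,t_1$ are coprime in $\calO_S$, then $\ell(t)$ has valuation divisible by $q$ at all primes not above $S$ or $\fr(t)$. So the finiteness assertion follows from (c), applied to the factors of $L$.

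Given $t_*\in C^\circ(K)$, consider the curve of points $\xi\in\PP(L)$ for which $\ell(t_*)\xi^q$ lies in the span of $1$ and $\theta$. For $e=2$ this is the line $\PP(L)$. For $e=3$ it is a diagonal conic over $\overline K$ with nonzero coefficients, and it has the rational point $\xi=1$. So it is isomorphic to $\PP^1$ in both cases. Define $\varphi(\xi)=t$ by requiring that $\ell(t)$ be proportional to $\ell(t_*)\xi^q$, and take $b_0=b_1=1$. The rational points over $t\in C^\circ(K)$ form a coset of the $q$-torsion of $L^\times/K^\times$ if $t$ is in the class of $t_*$, and there are none otherwise. Over $\overline K$ the map $\varphi$ is a Kummer cover of degree $q^{e-1}=2/\kappa$. It is branched exactly over the elliptic points, with index $q$. This gives (ii).
\end{proof}

\section{Counting points with small radical}\label{sec:radical}

We use the following case of the result announced in \cite[Theorem A]{O1}; see \cite[Theorem 2.2]{JOP} for the full statement. Heights here are logarithmic and relative to $K$.

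\begin{theorem}[Vojta's truncated inequality]\label{thm:vojta}
Let $W/K$ be a smooth projective variety, $D$ a reduced divisor with geometric normal crossings, $L$ a big line bundle, and $\eta>0$. Fix a model of $W$ over $\calO_S$. There is a proper closed subset $Z\subset W$ containing $D$ such that, for $P\in(W\setminus Z)(K)$,
\[
h_{K_W+D}(P)\le\sum_\fp\log\Nm\fp+\eta\, h_L(P)+O(1),
\]
where the sum is over the primes $\fp\notin S$ at which $P$ meets the closure of $D$.
\end{theorem}

\begin{prop}\label{prop:radical}
Let $g$ be a squarefree binary form over $K$ of degree $e\ge1$, and let $\epsilon>0$. For $B\ge1$ and $Y>0$, the number of $t\in\PP^1(K)$ with
\[
g(t)\ne0,\qquad B\le H(t)<2B,\qquad \Nm\rad(g(t))\le Y
\]
is $O(YB^{2-e+\epsilon})$.
\end{prop}

\begin{proof}
Fix a large integer $n\ge3$ and a small $\eta>0$, and put $U=YB^{2-e+\eta}$. By \eqref{eq:norm} we may assume that $Y\ll B^e$, so that $U\ll B^{2+\eta}$. Theorem~\ref{thm:vojta} for $\PP^1$ and the divisor of $g$ shows that there are no points to count unless $U\gg1$.

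We use the blow-up of \cite[Lemma 2.3]{JOP}. Let $D_0$ be the divisor $\prod_ig(t_i)=0$ on $V=(\PP^1)^n$, let $\Lambda$ be the small diagonal, and let $\Gamma$ be the finite reduced scheme $\Lambda\cap D_0$. Blow up $\Gamma$, and then blow up the strict transform $\Lambda'$ of $\Lambda$. Call the result $\pi\colon W\to V$, and let $\Theta$ be the last exceptional divisor.

Let $u$ be a local parameter at a root of $g$. A typical chart of the first blow-up is $u_1=z$, $u_i=zz_i$ for $i\ge2$. There the reduced preimage of $D_0$ is $z\prod z_i=0$, the form $\bigwedge du_i/u_i$ has exactly this polar divisor and no zeros, and $\Lambda'$ is given by $z_2=\dots=z_n=1$. So $\Lambda'$ meets only the component $z=0$, and does so transversally. As $\Lambda'$ has codimension $n-1$, the divisor $D=(\pi^{-1}D_0)_{\rm red}$ has normal crossings and
\[
K_W+D\sim\pi^*(K_V+D_0)+(n-2)\Theta .
\]
In the same chart, the ideal of $\Gamma$ is generated by $z$ and that of $\Lambda$ by the $z(z_i-1)$. Hence the local height of $\Theta$ is that of $\Lambda$ minus that of $\Gamma$, up to $O(1)$; see \cite{Si} for local heights of subschemes. Fix a prime $\fp\notin S$. Since $\Gamma$ is contained in the divisor $g(t_1)=0$, a point $P$ above $(t_1,\dots,t_n)\notin\Lambda\cup D_0$ satisfies
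\begin{equation}\label{eq:theta}
h_\Theta(P)\ge\log\frac{\|g(t_1)\|_\fp}{\max_{i,k}\delta_\fp(t_i,t_k)}-O(1).
\end{equation}

On the points being counted, $\|g(t)\|_\fp$ takes $O(\log2B)$ values $\rho$, by \eqref{eq:norm}. By (b), the points with a given $\rho$ lie in $O(1)$ balls of radius $\rho$ in $\PP^1(K_\fp)$. For $T\ge1$, each such ball is a union of $O(T)$ balls of radius at most $\rho/T$. This splits our points into $O(T\log2B)$ cells.

Take $t_1,\dots,t_n$ in one cell, and apply Theorem~\ref{thm:vojta} with $L=\pi^*\calO(1,\dots,1)$. Apart from finitely many fixed primes, $P$ meets $D$ only at primes dividing some $(g(t_i))$. So, if $(t_1,\dots,t_n)\notin\pi(Z)\cup\Lambda$, then \eqref{eq:theta} gives
\[
n(e-2)\log B+(n-2)\log T\le n\log Y+n\eta\log B+O(1).
\]
That is, $T\ll U^{n/(n-2)}$. Choose $T\ge1$ to be a large enough constant times $U^{n/(n-2)}$. Then every $n$-tuple from a cell lies in $\pi(Z)\cup\Lambda$, and hence is a zero of a fixed nonzero multihomogeneous polynomial. A cell therefore has at most as many points as the largest partial degree of that polynomial. The total is
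\[
\ll U^{n/(n-2)}\log2B\ll UB^{2(2+\eta)/(n-2)}\log 2B,
\]
which suffices when $n$ is large and $\eta$ is small.
\end{proof}

\section{Bounding the tails}\label{sec:tail}

In this section $C=\PP^1$. For $t\in C^\circ(K)$ let $\fe(t)=(f(t))/\fn(t)$, and put
\begin{equation}\label{eq:Q}
Q(t)=\frac{A_0H(t)^{e_\infty}}{\Nm\fn(t)}=A_0\,\Nm\fe(t)\prod_{v\in S}\|f(t)\|_v^{-1},
\end{equation}
where the constant $A_0$ is chosen so that $Q(t)\ge\Nm\fe(t)$ for all $t$. If $j(E)=J(t)$, we call
\[
I(t,E)=Q(t)\cdot\Nm\fr(t)\cdot\Nm\fm(E)\ge1
\]
the {\it irregularity} of the pair $(t,E)$. Our aim is to show that few pairs of bounded conductor have large irregularity. The first step does not use Vojta's inequality.

\begin{lemma}\label{lem:spacing}
Suppose that $\alpha\ge1/2$. Let $\fr$ be squarefree, and let $V\supset S$ be a finite set of places containing no divisor of $\fr$. Let $\rho_v>0$ for $v\in V$, and put $\rho=\prod_{v\in V}\rho_v$. For $B\ge1$, the number of $t\in C^\circ(K)$ with $H(t)\le B$, with $\fr(t)=\fr$, and with $\|f(t)\|_v\le\rho_v$ for all $v\in V$, is at most
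\[
A^{\#V+\omega(\fr)}\Big(\frac{\rho B^\kappa}{\Nm\fr^{1/3}}+B^{\kappa-1/3}\Big).
\]
\end{lemma}

\begin{proof}
Note that $\kappa\ge1/2$. We call a quantity {\it harmless} if it is at most $A^{\#V+\omega(\fr)}$ for a suitable $A$. We use the notation from the proof of Lemma~\ref{lem:param}.

\medskip\noindent{\bf Case (I).}
We may assume that $t\ne0,\infty$. By Dirichlet's unit theorem we can write $t=u_0/u_1$, with $u_0,u_1\in\calO_K$ coprime outside $S$, and with $|u_i|_v\ll B^{[K_v:\R]/[K:\Q]}$ at the infinite places. Then $\fr=\fr_0\fr_1$, where $\fr_i$ is the product of the primes $\fp\notin S$ with $q_i\nmid\ord_\fp u_i$.

By (c), there is a harmless number of choices for the classes of the $u_i$ modulo $q_i$-th powers. Fix these classes and write $u_i=z_ix_i^{q_i}$, with $z_i$ a fixed representative. The bounds at infinity, the integrality of $u_i$, and the condition $\fr_i\mid u_i$ give bounds $|x_i|_v\le\beta_{i,v}$. By the product formula for $z_i$,
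\[
\prod_v\beta_{i,v}\ll(B/\Nm\fr_i)^{1/q_i}.
\]
By (a), the number of choices for $x_1$ is $O((B/\Nm\fr_1)^{1/q_1})$. Fix $x_1$.

For $v\in V$, choose a $q_0$-th root $\gamma$ of $z_0/u_1$ in $\overline K_v$ and put $y=\gamma x_0$, so that $t=y^{q_0}$. The form $f(Y_0^{q_0},Y_1^{q_0})$ is squarefree, and its roots are different from $0$ and $\infty$. By (b), $y$ lies within distance $A_v\rho_v$ of one of these roots. If $y$ and $y'$ lie this close to the same root, then
\[
|y-y'|_v\le A_v'\rho_v\max(|y|_v,|y'|_v),
\]
with $A'_v=1$ for $v\notin S$. Indeed, for small $\rho_v$ we have $|y|_v\asymp|y'|_v\asymp1$, and otherwise the inequality is trivial.

So the values of $x_0$ fall into a harmless number of sets, within each of which $|x_0-x_0'|_v\le A_v'\rho_v\beta_{0,v}$ for $v\in V$, and $|x_0-x_0'|_v\le\beta_{0,v}$ for $v\notin V$. By (a), each set has $O(1+\rho(B/\Nm\fr_0)^{1/q_0})$ elements. The lemma follows in this case, since $\kappa=1/q_0+1/q_1$ and $q_i\le3$.

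\medskip\noindent{\bf Case (II).}
Fix a single cover $\varphi\colon\PP^1\to C$ from Lemma~\ref{lem:param}, attached to a point $t_*$. Let $K'$ be a finite extension of $K$ that splits $L$ and contains the $q$-th roots of unity, and let $\ell_i$ be the conjugates of $\ell$. We assume that $K'$ is unramified outside $S$ and that the $\ell_i(t_*)$ are $S$-units. Write $t$ with coprime coordinates in $\calO_S$. Then $t=\varphi(y)$ for some $y\in\PP^1(F)$, where $F$ is obtained from $K'$ by adjoining the $q$-th roots of the $\ell_i(t)/\ell_i(t_*)$. The field $F$ has bounded degree and is unramified outside $S$ and $\fr$. By (c) for $K'$, there is a harmless number of such fields. Fix $F$, and choose one $y$ for each $t$. Since $\deg\varphi=2/\kappa$, we have $H(y)\ll B^{\kappa/2}$.

Let $\fp_0\notin V$ be a prime not dividing $\fr$, to be chosen shortly. We sort the points $y$ by the following data.
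\begin{itemize}
\item For each $v\in V$ and each $\sigma\colon F\to\overline K_v$, we record a root of $f_\varphi$ within distance $A_v\rho_v$ of $\sigma y$. There is one by (b), after increasing $A_v$ for $v\in S$.
\item For each $\fp\mid\fr$ and each $\sigma$, we record a ramification point of $\varphi$ within distance $\Nm\fp^{-1/3}$ of $\sigma y$. There is one by (b), because $\|g_q(t)\|_\fp\le\Nm\fp^{-1}$ and $g_q\circ\varphi$ is a constant times the $q$-th power of a squarefree form.
\item We record the reduction of $t$ modulo $\fp_0$, and for each $\sigma\colon F\to\overline K_{\fp_0}$ the reduction of $\sigma y$. The former leaves at most $\deg\varphi$ choices for each of the latter.
\end{itemize}
The number of possible data is $\Nm\fp_0$ times a harmless factor.

Suppose that $y\ne y'$ have the same data. Since $F$ is unramified at $\fp_0$, we have $\delta_{\fp_0}(\sigma y,\sigma y')\le\Nm\fp_0^{-1}$ for all $\sigma$. Hence (d) gives
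\[
B^{-\kappa}\ll\rho\,\Nm\fr^{-1/3}\,\Nm\fp_0^{-1}.
\]
This is impossible if $\Nm\fp_0\ge T$, where $T$ is a large enough constant times $1+\rho B^\kappa\Nm\fr^{-1/3}$. There is a constant $A$ such that every interval $[x,Ax]$ with $x\ge1$ contains the norm of a prime. So we can choose $\fp_0$ outside $V$ and prime to $\fr$, with $\Nm\fp_0\ge T$ and $\Nm\fp_0/T$ harmless. The data then determine $y$, and the lemma follows.
\end{proof}

For $B,Q,R,M\ge1$, let $T(B,Q,R,M)$ be the number of pairs $(t,\fm)$, with $t\in C^\circ(K)$ and $\fm\mid\fn(t)$, for which
\begin{equation}\label{eq:block}
\frac{H(t)}B,\quad\frac{Q(t)}Q,\quad\frac{\Nm\fr(t)}R,\quad\frac{\Nm\fm}M\quad\hbox{all lie in }[1,2).
\end{equation}

\begin{prop}\label{prop:block}
For every $\epsilon>0$,
\begin{equation}\label{eq:lossy}
T(B,Q,R,M)\ll B^{\kappa+\epsilon}Q^{-1}R^{2/3}.
\end{equation}
If $\alpha\ge1/2$, then also
\begin{equation}\label{eq:sharp}
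T(B,Q,R,M)\ll B^{\kappa}Q^{-1}R^{2/3}(QRM)^\epsilon.
\end{equation}
\end{prop}

\begin{proof}
A prime dividing $(g_q(t))$ either divides it at least $q$ times or divides $\fr(t)$. By \eqref{eq:norm} and \eqref{eq:Q}, the radical of $(fg_2g_3(t))$ therefore has norm
\[
\ll B^{e_\infty+e_2/2+e_3/3}Q^{-1}R^{2/3}.
\]
Apply Proposition~\ref{prop:radical} to $fg_2g_3$, which has degree $e_\infty+e_2+e_3$. Since each $t$ has $O(B^\epsilon)$ divisors $\fm$, we get \eqref{eq:lossy}.

If $QRM\ge B^{1/6}$, then \eqref{eq:sharp} follows from \eqref{eq:lossy}. Suppose that $QRM<B^{1/6}$. We fix $\fe=\fe(t)$, $\fr=\fr(t)$ and $\fm$. For $v\in S$ we fix the power $\rho_v$ of $2$ with $\rho_v/2<\|f(t)\|_v\le\rho_v$. By \eqref{eq:Q}, we have $\Nm\fe<2Q$ and $\prod_{v\in S}\rho_v\asymp\Nm\fe/Q$, and there are $O((\log2Q)^{\#S})$ choices for the $\rho_v$.

The ideal $(f(t))$ is divisible by $\fe\rad(\fe\fm)$. So Lemma~\ref{lem:spacing} applies, with $V$ consisting of $S$ and the primes dividing $\fe\fm$, and with
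\[
\rho\ll\frac1{Q\,\Nm\rad(\fe\fm)}.
\]
The factor $A^{\#V+\omega(\fr)}$ is $O((QRM)^\epsilon)$. The series $\sum_{\fe,\fm}\Nm(\fe\fm)^{-\epsilon}/\Nm\rad(\fe\fm)$ converges, as its Euler product shows, and $\sum_{\Nm\fr<2R}\Nm\fr^{-1/3}\ll R^{2/3}$. Thus
\[
T(B,Q,R,M)\ll(QRM)^{3\epsilon}\big(B^\kappa Q^{-1}R^{2/3}+QRM\,B^{\kappa-1/3}\big).
\]
Since $(QRM)^2<B^{1/3}$, the second term is at most the first.
\end{proof}

\begin{prop}\label{prop:tail}
There is an $\eta>0$ with the following property. For $X\ge2$ and $U\ge1$, the pairs $(t,E)$ with $t\in C^\circ(K)$, $j(E)=J(t)$ and $N(E)\le X$ that satisfy
\[
\begin{cases}
H(t)\ge U,&\hbox{if }\alpha<1/2,\\
I(t,E)\ge U,&\hbox{if }\alpha=1/2,\\
I(t,E)\,\Nm\fd(E)\ge U,&\hbox{if }\alpha>1/2,
\end{cases}
\]
number $O(U^{-\eta}F_\alpha(X))$.
\end{prop}

\begin{proof}
Let $B,Q,R,M$ run over powers of $2$, and put $Y=XQ/(R^2M)$. If $(t,\fm(E))$ satisfies \eqref{eq:block} and $N(E)\le X$, then Lemma~\ref{lem:cond} gives
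\begin{equation}\label{eq:d}
B^{e_\infty}\Nm\fd(E)^2\ll Y.
\end{equation}
By the same lemma, the number of these pairs is
\begin{equation}\label{eq:pairs}
\ll T(B,Q,R,M)\,R^\epsilon\,(Y/B^{e_\infty})^{1/2}.
\end{equation}

Suppose that $\alpha<1/2$. Insert \eqref{eq:lossy} and sum over $Q,R,M$. This gives $O(X^{1/2}B^{\kappa-e_\infty/2+\epsilon})$. The exponent of $B$ is negative for small $\epsilon$, and we sum over $B>U/2$.

Suppose that $\alpha\ge1/2$. Insert \eqref{eq:sharp}, recall that $\kappa=\alpha e_\infty$, and sum over the $B$ with $B^{e_\infty}\ll Y$. The sum of $B^\kappa(Y/B^{e_\infty})^{1/2}$ is $O(Y^\alpha)$ if $\alpha>1/2$, and is $O(Y^{1/2}\log(XQ))$ if $\alpha=1/2$. In both cases \eqref{eq:pairs} sums to
\[
\ll F_\alpha(X)\,Q^{\alpha-1}R^{2/3-2\alpha}M^{-\alpha}(QRM)^{3\epsilon}.
\]
Here $1/2\le\alpha<1$, by Lemma~\ref{lem:alpha}, so all three exponents are negative for small $\epsilon$. Summing over $QRM>U/8$ bounds the pairs with $I(t,E)\ge U$.

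Finally, let $\alpha>1/2$ and $\Nm\fd(E)\ge U$. By \eqref{eq:d} the sum is then over $B^{e_\infty}\ll Y/U^2$, and this saves a factor $U^{2\alpha-1}$. If $I(t,E)\Nm\fd(E)\ge U$, then one of the two factors is at least $U^{1/2}$, and the proof is complete.
\end{proof}

\section{Counting elliptic curves in a one-parameter family}\label{sec:count}

\subsection{Lattice points}
Let $\Sigma\supset S$ be finite. Given $\varphi$ as in Lemma~\ref{lem:param} and a small $\rho>0$, let $\calK$ be the set of $x\in\prod_{v\in\Sigma}(K_v^2\setminus\{0\})$ with $\|f(\varphi(x))\|_v\ge\rho$ for all $v\in\Sigma$. It is stable under the weighted action of $K_\Sigma^\times$. The proof of the next lemma follows Schanuel \cite{Sch}.

\begin{lemma}\label{lem:lattice}
{\rm(i)} There is a set $\calF\subset\calK$ with the following properties. Each $\calO_\Sigma^\times$-orbit in $\calK\cap(K^\times)^2$ meets $\calF$ in the same finite positive number of points. If $\psi$ is a positive, locally constant function of the non-archimedean components of $x\in\calK$, then the number of coprime pairs $x\in\calO_\Sigma^2\cap\calF$ with $\psi(x)|f_\varphi(x)|_\Sigma\le Y$ is asymptotic to a positive constant times $Y^\alpha$. Only $o(Y^\alpha)$ of these pairs lie in any given thin subset of $K^2$.

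{\rm(ii)} Let $\vartheta\in K_\Sigma^\times/K_\Sigma^{\times2}$. The number of squarefree $d\in\calO_\Sigma$, modulo squares of units, with $d\in\vartheta$ and $|d|_\Sigma\le Y$, is asymptotic to $c_\Sigma Y$. Here $c_\Sigma>0$ does not depend on $\vartheta$.
\end{lemma}

\begin{proof}
(i) Send $x$ to the vector $(\log\max_i|x_{i}|_v^{1/b_i})_{v\in\Sigma}$. Its coordinates are real at the infinite places and lie in discrete groups at the finite ones. A real $\lambda>0$, acting at the infinite places only, translates this vector along a fixed line. By the $S$-unit theorem, $\calO_\Sigma^\times$ acts on the quotient by that line as a discrete cocompact group of translations, with kernel the roots of unity. Choose a fundamental domain that is a finite union of bounded parallelepipeds, and let $\calF$ be its preimage in $\calK$. Since $\gcd(b_0,b_1)=1$, the units act freely on $(K^\times)^2$. This proves the first assertion.

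The non-archimedean components of $\calF$ lie in a compact set, and on $\calK$ we have
\[
|f_\varphi(x)|_\Sigma\asymp\prod_{v\in\Sigma}\max_i|x_i|_v^{\deg f_\varphi/b_i}.
\]
So the region $\{x\in\calF:\psi(x)|f_\varphi(x)|_\Sigma\le1\}$ is bounded. It has positive volume. It is a finite disjoint union of products of a Jordan measurable archimedean set with a compact open non-archimedean set.

The region for general $Y$ is its dilate by $\lambda=Y^{1/([K:\Q]\deg f_\varphi)}$. This multiplies the volume by $Y^\alpha$, by Lemma~\ref{lem:param}(ii). The points of $\calO_\Sigma^2$ whose non-archimedean components lie in a compact open set form finitely many cosets of a lattice in $(K\otimes\R)^2$. So Riemann sums give an asymptotic formula $c'Y^\alpha$ for the number of points of $\calO_\Sigma^2$ in the region. They also show that these points are equidistributed modulo any fixed ideal of $\calO_\Sigma$.

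The points with $x_0x_1=0$ number $o(Y^\alpha)$. By (a), the others with both coordinates divisible by a prime $\fp\notin\Sigma$ number $O(Y^\alpha/\Nm\fp^2)$, uniformly in $\fp$. Hence the coprime pairs have density $\prod_{\fp\notin\Sigma}(1-\Nm\fp^{-2})>0$. For infinitely many primes $\fp$, the integral points of a thin set occupy at most a fixed proportion, less than $1$, of the residue classes modulo $\fp$; see \cite[Theorem 3.6.2]{Se}. By equidistribution, a thin set has density $0$.

(ii) The same argument applies in one variable. We replace $\calO_\Sigma^\times$ by its subgroup of squares, and coprimality by the conditions $\fp^2\nmid d$. The constant is proportional to the volume of $\{d\in\vartheta:|d|_\Sigma\le1\}$ modulo squares of units. The elements $u\in K_\Sigma^\times$ with $|u|_\Sigma=1$ preserve volume and permute the classes $\vartheta$ transitively.
\end{proof}

Fix $j\ne0,1728$ and a curve $E$ with this invariant, and let $\Sigma$ contain the bad primes of $E$. For squarefree $d\in\calO_\Sigma$, the ratio $N(E^d)/|d|_\Sigma^2$ depends only on the class $\vartheta$ of $d$. So Lemma~\ref{lem:lattice}(ii) gives
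\begin{equation}\label{eq:twists}
n_j(X):=\#\{E':j(E')=j,\ N(E')\le X\}\sim c_jX^{1/2},\qquad c_j>0.
\end{equation}

\subsection{Breaking the count into cases}
We now allow $C$ to be any smooth projective curve over $K$, possibly disconnected, with a finite map $J\colon C\to\PP^1$. Let $\calJ=J(C^\circ(K))$. For $j\in\calJ$, let $s(j)$ be the number of points of $C(K)$ above $j$. The number of curves with $j(E)\in\calJ$ and $N(E)\le X$ is then the sum, over the components $C_i$ of $C$, of
\[
N^{(i)}(X)=\sum_{t\in C_i^\circ(K)}\frac{n_{J(t)}(X)}{s(J(t))}.
\]
We need only consider a component with $C_i^\circ(K)$ nonempty. It is geometrically irreducible, and it is isomorphic to $\PP^1$ if it has genus $0$. Let $\alpha$ be its exponent. We show that $N^{(i)}(X)$ is asymptotic to a positive constant times $F_\alpha(X)$.

\bigskip
\noindent{\bf The calculation for $\alpha<1/2$}
\medskip

We claim that
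\begin{equation}\label{eq:tight}
\lim_{U\to\infty}\ \sup_{X\ge2}\ X^{-1/2}\sum_{\substack{t\in C_i^\circ(K)\\H(J(t))\ge U}}n_{J(t)}(X)=0 .
\end{equation}
In genus $0$ this is Proposition~\ref{prop:tail}. In genus at least $2$ it follows from Faltings's theorem.

For genus $1$, apply \eqref{eq:lossy} to the $j$-line itself, where $\kappa=5/6$ and $e_\infty=1$. The block containing a given $j$ is nonempty. So $Q\ll B^{5/6+\epsilon}R^{2/3}$, and therefore $\Nm(\fn(j)\fr(j))\gg H(j)^{1/7}$. By Lemma~\ref{lem:cond},
\[
n_j(X)\ll2^{\omega(\fn\fr)}\big(X/\Nm(\fn\fr^2)\big)^{1/2}\ll X^{1/2}H(j)^{-1/21}.
\]
By the theorems of Mordell--Weil and N\'eron, the number of $t\in C_i(K)$ with $H(J(t))\le B$ is at most a power of $\log B$ for large $B$. This proves \eqref{eq:tight}.

From \eqref{eq:twists} and \eqref{eq:tight} we get $N^{(i)}(X)\sim X^{1/2}\sum_tc_{J(t)}/s(J(t))$, and the series converges.

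\bigskip
\noindent{\bf The calculation for $\alpha\ge1/2$}
\medskip

Here $C_i=\PP^1$. By \eqref{eq:twists}, finitely many values of $t$ contribute $o(F_\alpha(X))$. So we may ignore the points $\varphi(x)$ with $x_0x_1=0$, and the points $x$ with $\varphi(x)\notin C_i^\circ$.

Fix a large $U$. The pairs $(t,E)$ with $I(t,E)<U$ have $\Nm\fr(t)<U$, and so they lie over finitely many of the classes of Lemma~\ref{lem:param}. Consider one of these classes, with its map $\varphi$.

By Lemma~\ref{lem:param}(ii), the zeros of $J\circ\varphi$ have multiplicity divisible by $3$, and those of $J\circ\varphi-1728$ have even multiplicity. Write $J\circ\varphi$ as a quotient of coprime weighted forms. Its numerator is $k_2$ times a cube, and the numerator of $J\circ\varphi-1728$ is $k_3$ times a square, with $k_2,k_3\in K^\times$. After multiplying numerator and denominator by $k_2^2k_3^3$, we find coprime weighted forms $\gamma_2,\gamma_3$ over $K$ with
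\[
J\circ\varphi=\frac{1728\gamma_2^3}{\gamma_2^3-\gamma_3^2}.
\]
The denominator has the same irreducible factors as $f_\varphi$. The curves with invariant $J(\varphi(x))$ are
\[
E_{x,d}\colon\ y^2=z^3-3d^2\gamma_2(x)z+2d^3\gamma_3(x),\qquad d\in K^\times/K^{\times2}.
\]

Let $\Sigma\supset S$ contain all primes of norm at most $U$. We take $\Sigma$ so large that, for every coprime pair $x\in\calO_\Sigma^2$ and every $\fp\notin\Sigma$, the following hold. The exponent of $\fp$ in $(f(\varphi(x)))$ is $\ord_\fp f_\varphi(x)$. The curve $E_{x,1}$ has multiplicative reduction at $\fp$ if $\fp\mid f_\varphi(x)$, and has good reduction otherwise. The latter is possible because $\gamma_2$ and $\gamma_3$ are coprime.

Let $t$ be in our class, with $\fr(t)$ supported in $\Sigma$. Then each $K^\times$-orbit over $t$ contains a coprime pair $x\in\calO_\Sigma^2$, which is unique up to $\calO_\Sigma^\times$. In case (II) this is clear. In case (I) we have $t=ux_0^{q_0}/x_1^{q_1}$ with $x_0,x_1$ coprime and $u$ a unit, and $u$ can be absorbed into $x_0,x_1$ because $\gcd(q_0,q_1)=1$. For each $x$, the twists correspond bijectively to the squarefree $d\in\calO_\Sigma$ modulo squares of units.

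Let $\psi_\vartheta(x)$ be the norm of the part of the conductor of $E_{x,d}$ supported in $\Sigma$. It depends on $d$ only through its class $\vartheta\in K_\Sigma^\times/K_\Sigma^{\times2}$. By Tate's algorithm it is a locally constant function of the non-archimedean components of $x$. Put
\[
N_\Sigma(x,d)=\psi_\vartheta(x)\,|f_\varphi(x)|_\Sigma\,|d|_\Sigma^2 .
\]
Then $N(E_{x,d})\le N_\Sigma(x,d)$. Equality holds if $\fe(\varphi(x))$ and $\fm(E_{x,d})$ are supported in $\Sigma$, and in particular whenever the irregularity is less than $U$. By \eqref{eq:Q}, we may choose $\rho>0$ so small that irregularity less than $U$ also forces $x\in\calK$.

Now consider the truncated count
\[
\frac1\nu\sum_{x,d}\frac1{s(J(\varphi(x)))},
\]
where $x$ runs over the coprime pairs in $\calO_\Sigma^2\cap\calF$, where $d$ is as above, and where $N_\Sigma(x,d)\le X$. Here $\nu$ is the number of $K^\times$-orbits over a point of the class, times the number of points of $\calF$ in an orbit of the units. Let $N^*(X)$ be the sum of the truncated counts over our finitely many classes. It counts only pairs $(t,E)$ with $N(E)\le X$, each with weight at most $1/s(J(t))$. It gives this full weight to all such pairs of irregularity less than $U$. By Proposition~\ref{prop:tail},
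\begin{equation}\label{eq:squeeze}
N^*(X)-o(F_\alpha(X))\le N^{(i)}(X)\le N^*(X)+O(U^{-\eta}F_\alpha(X))+o(F_\alpha(X)),
\end{equation}
where the $O$-constant does not depend on $U$.

It remains to evaluate a truncated count. Pull back $J\colon C\to\PP^1$ along $J\circ\varphi$. For $x$ outside a thin subset of $K^2$, the rational points of the fibre over $x$ are the distinct specializations of the rational points of the generic fibre. So $s(J(\varphi(x)))$ is constant outside a thin set. Fix $\vartheta$. By Lemma~\ref{lem:lattice}(i),
\[
\Phi_\vartheta(Y):=\sum_{\psi_\vartheta(x)|f_\varphi(x)|_\Sigma\le Y}\frac1{s(J(\varphi(x)))}\sim c_\vartheta Y^\alpha,\qquad c_\vartheta>0 .
\]
As $\Phi_\vartheta(Y)=0$ for $Y<1$, we have $\Phi_\vartheta(Y)\ll Y^\alpha$ for all $Y>0$. The truncated count is $\nu^{-1}\sum_\vartheta\sum_{d\in\vartheta}\Phi_\vartheta(X/|d|_\Sigma^2)$. If $\alpha>1/2$, dominated convergence shows that the inner sum is asymptotic to
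\[
c_\vartheta X^\alpha\sum_{d\in\vartheta}|d|_\Sigma^{-2\alpha}.
\]
If $\alpha=1/2$, the terms with $X/|d|_\Sigma^2$ bounded contribute $O(X^{1/2})$. By Lemma~\ref{lem:lattice}(ii), the inner sum is then asymptotic to
\[
c_\vartheta X^{1/2}\sum_{\substack{d\in\vartheta\\|d|_\Sigma\le X^{1/2}}}\frac1{|d|_\Sigma}\sim\frac{c_\vartheta c_\Sigma}2X^{1/2}\log X .
\]

So $N^*(X)/F_\alpha(X)$ tends to a positive limit for each large $U$. By \eqref{eq:squeeze}, the lower and upper limits of $N^{(i)}(X)/F_\alpha(X)$ are positive and finite, and they differ by $O(U^{-\eta})$. Letting $U\to\infty$ shows that they are equal. Note that the lower bound in \eqref{eq:squeeze} does not use Theorem~\ref{thm:vojta}.

\subsection{The main theorems}

\begin{theorem}\label{thm:family}
Let $C$ be a smooth projective curve over a number field $K$, and let $J\colon C\to\PP^1$ be a finite map. Suppose that $\calJ=J(C(K))\setminus\{0,1728,\infty\}$ is nonempty. Let $\alpha$ be the largest exponent of a component of $C$ that is isomorphic to $\PP^1$, with $\alpha=0$ if there is no such component. Then there is a constant $c>0$ such that, as $X\to\infty$,
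\[
\#\{E/K:\ j(E)\in\calJ,\ N(E)\le X\}\sim cF_\alpha(X).
\]
If $\alpha<1/2$, then $c=\sum_{j\in\calJ}c_j$, with $c_j$ as in \eqref{eq:twists}.
\end{theorem}

\begin{proof}
Add the formulas for the $N^{(i)}(X)$ obtained above. A component of positive genus has exponent at most $0$.
\end{proof}

\begin{theorem}\label{thm:level}
Let $G\subset{\rm GL}_2(\Z/n\Z)$ contain $-I$. Let $w$ be the index of $G\cap{\rm SL}_2(\Z/n\Z)$ in ${\rm SL}_2(\Z/n\Z)$, divided by the number of cusps of the corresponding congruence subgroup. Let $N_G(X)$ be the number of $E/K$ with $j(E)\ne0,1728$ and $N(E)\le X$ whose Galois image on $E[n]$ is conjugate into $G$. Either $N_G(X)$ is identically zero, or
\[
N_G(X)\sim c_{K,G}\,F_{1-w/6}(X)
\]
with $c_{K,G}>0$. In particular, \eqref{eq:main} holds for every $K$ and $m$.
\end{theorem}

\begin{proof}
Take $C=X_G$. Since $-I\in G$, a curve with $j\ne0,1728$ has its image conjugate into $G$ if and only if its invariant lies in $j(X_G(K))$. The geometric components of $X_G$ are conjugate over $\Q$, and by Lemma~\ref{lem:alpha} they all have exponent $1-w/6$. If this is at least $1/2$, then they have genus $0$, and any component with a rational point is isomorphic to $\PP^1$. So Theorem~\ref{thm:family} applies.

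For $X_0(m)$, the condition $w\le3$ forces genus $0$. Thus $m\le10$ or $m\in\{12,13,16,18,25\}$. The index is $m\prod_{p\mid m}(1+1/p)$, and the number of cusps is $\sum_{d\mid m}\phi(\gcd(d,m/d))$. This gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|ccccccccccccccc|}\hline
m&1&2&3&4&5&6&7&8&9&10&12&13&16&18&25\\ \hline
w&1&\frac32&2&2&3&3&4&3&3&\frac92&4&7&4&\frac92&5\\ \hline
\end{array}
\]
Formula \eqref{eq:main} follows.
\end{proof}

\noindent{\bf Remark}.
The curves with two pairs of Galois-stable cyclic subgroups of order $4$, the second family counted in \cite{PS}, correspond to the diagonal subgroup of ${\rm GL}_2(\Z/4\Z)$. There $w=24/6=4$. So, by conductor, the two counts of \cite{PS} have orders $X^{2/3}$ and $X^{1/2}$, in place of $X^{1/3}$ and $X^{1/6}$. Also, $\pm\Gamma_1(5)$ and $\Gamma_0(5)$ both have $w=3$. Hence a positive proportion of the curves counted by $N_5(X)$ are twists of curves with a rational point of order $5$, although these come from a thin subset of $X_0(5)(K)$.

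\section{Ranks of curves ordered by conductor}\label{sec:rank}

The naive height of $E\colon y^2=x^3+a_4x+a_6$ is
\[
{\rm Ht}(E)=\prod_{v\mid\infty}\max(|a_4|_v^3,|a_6|_v^2)\prod_{\fp}\Nm\fp^{-12\lfloor k_\fp/12\rfloor},
\]
where $\fp$ runs over all primes of $K$ and $k_\fp=\min(3\ord_\fp a_4,2\ord_\fp a_6)$. There are $O(Y^{5/6})$ curves of height at most $Y$. Their $2$-Selmer groups have bounded average size, by \cite{BhS} for $\Q$ and by \cite{Sh,BSW} in general. Therefore
\begin{equation}\label{eq:selmer}
\sum_{{\rm Ht}(E)\le Y}2^{{\rm rank}\,E(K)}\ll Y^{5/6}.
\end{equation}

\begin{cor}\label{cor:rank}
For every number field $K$ and every $k\ge1$, the average of $({\rm rank}\,E(K))^k$ over all elliptic curves $E/K$ with $N(E)\le X$ is bounded as $X\to\infty$.
\end{cor}

\begin{proof}
A curve with $j=0$ or $1728$ is given by a class in $K^\times/K^{\times6}$ or $K^\times/K^{\times4}$, and it has additive reduction at each of its bad primes outside $S$. By (c), there are $O(X^{1/2+\epsilon})$ such curves with $N(E)\le X$. They have height $O(X^6)$, and so they have rank $O(\log X)$ by \eqref{eq:selmer}. They may be ignored.

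For the others, take $C$ to be the $j$-line, so that $\alpha=5/6$. Put $I'(E)=I(j(E),E)\,\Nm\fd(E)$. We have $H(j(E))\asymp H((a_4^3:a_6^2))$, and $12\mid k_\fp$ at every prime $\fp\notin S$ of semistable reduction. So by \eqref{eq:Q},
\[
{\rm Ht}(E)\ll H(j(E))\,\Nm(\fr\fm\fd)^{11}\ll N(E)\,I'(E)^{11}.
\]
Consider the curves with $N(E)\le X$ and $U\le I'(E)<2U$. By Proposition~\ref{prop:tail} there are $O(U^{-\eta}X^{5/6})$ of them. By \eqref{eq:selmer}, the sum of $2^{\rm rank}$ over them is $O(U^{10}X^{5/6})$.

For real $r,u\ge0$ we have $r^k\ll_k u^k+2^{r-u}$. Taking $u=11\log_2U$, we see that these curves contribute
\[
\ll_k\big(U^{-\eta}(\log U)^k+U^{-1}\big)X^{5/6}
\]
to the sum of the $k$-th powers of the ranks. Now sum over $U=1,2,4,\dots$ and divide by $N_1(X)\gg X^{5/6}$.
\end{proof}

Our last result uses a second recent theorem. For a fixed $E/\Q$, the twists $E^d$ of analytic rank at least $2$ have density $0$ among squarefree $d$ ordered by $|d|$. This is proved in the preprint \cite{O2}; Smith \cite{Sm} had proved the corresponding statement for $2^\infty$-Selmer coranks.

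\begin{cor}
Let $K=\Q$, and let $G$ be as in Theorem~\ref{thm:level}, with $w>3$ and $N_G(X)$ not identically zero. Among the curves counted by $N_G(X)$, those whose algebraic and analytic ranks are both $0$ have density $1/2$, and so do those whose ranks are both $1$. This applies to $N_m(X)$ for $m=7$ and $m\ge10$.
\end{cor}

\begin{proof}
By \eqref{eq:tight} it is enough to consider the twists of one curve $E$. Since $N(E^d)\asymp d^2$ for squarefree integers $d$, only $o(X^{1/2})$ twists of conductor at most $X$ have analytic rank at least $2$. For the remaining twists the root number determines the analytic rank, and the two ranks agree by the theorems of Gross--Zagier and Kolyvagin.

Let $\Sigma$ be as in \eqref{eq:twists}. For $p\notin\Sigma$, the local root number $\varepsilon_p(E^d)$ is the Hilbert symbol $(-1,d)_p$. By reciprocity, the global root number is
\[
-(-1,d)_\infty\prod_{p\in\Sigma\setminus\{\infty\}}\varepsilon_p(E^d)\,(-1,d)_p .
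\]
So it depends only on the class $\vartheta$ of $d$. Changing the real component of $\vartheta$ reverses it, and leaves $N(E^d)/|d|_\Sigma^2$ unchanged. By Lemma~\ref{lem:lattice}(ii), each sign has density $1/2$.
\end{proof}

\end{document}
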